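\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Map}{\mathrm{Map}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}
\title[Isoperimetry in handlebody groups]{A short proof of the exponential
isoperimetric inequality for handlebody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an elementary proof of the theorem of Hamenst\"adt and Hensel that
the Dehn function of the handlebody group grows at most exponentially in
every genus $g\geq 2$.
\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a handlebody of genus $g\geq 2$, that is, an orientable manifold
obtained by attaching $g$ one-handles to a $3$-ball. Its mapping class group
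$\Map(V)$ is known as the \emph{handlebody group}. We identify it with the
subgroup of $\Map(\partial V)$ formed by the classes which extend over $V$.
It has a finite presentation \cite{W98}, so one can ask for its Dehn
function.

The Dehn function of the ambient group $\Map(\partial V)$ is quadratic
\cite{Mo95}, and that of the quotient $\mathrm{Out}(F_g)$ is exponential for
$g\geq 3$ \cite{HV96,BV12}. Neither result carries over directly; in
particular, $\Map(V)$ is exponentially distorted in $\Map(\partial V)$
\cite{HH12}. Hamenst\"adt and Hensel \cite{HH13} obtained the following
bound.

\begin{theorem}\label{dehn}
For every genus $g\geq 2$, the Dehn function of $\Map(V)$ is bounded above
by an exponential function.
\end{theorem}

They showed later that the bound is sharp for $g\geq 3$, and that the Dehn
function is quadratic for $g=2$ \cite{HH21}. Their proof of
Theorem~\ref{dehn}, the only earlier one we know for $g\geq3$, compares two
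kinds of surgery sequences and lifts them to graphs of so-called racks. It
relies on the length estimate for splitting sequences of racks from
\cite{HH12}, on the geometry of multicurve stabilizers coming from
\cite{MM00}, and on the automaticity of mapping class groups \cite{Mo95}.

The proof in this note needs none of these tools. Apart from the finite
presentation, it uses only textbook facts about curves on surfaces and disks
in handlebodies.

As in \cite{HV96,HH13}, we contract a loop by surgery towards a fixed system
of disks. Our surgery is a version of Hatcher's flow \cite{Ha91,Ha95}, and it
is carried out for all meridians at once. For a loop of length $n$, all
curves that occur lie in a single graph $\Gamma\subset\partial V$ whose size
is exponential in $n$. The new step is the passage from curves back to group
elements. Given weights on the edges of $\Gamma$, the greedy algorithm for
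spanning trees \cite{Kr56} selects a subgraph which cuts $\partial V$ into a
disk; this construction is familiar from computational topology
\cite{Ep03}. If the heaviest edges form a suitable system of meridians, the
subgraph determines an element of $\Map(V)$ up to bounded error. Changing one
weight exchanges at most one edge of the subgraph. We can therefore fill the
loop by changing weights one at a time.

Section~\ref{sec:surgery} describes the surgery, and Section~\ref{sec:cut}
treats the greedy algorithm. The two are combined in Section~\ref{sec:dehn}
to prove Theorem~\ref{dehn}.

\section{Surgery of meridians}\label{sec:surgery}
This section explains how to move systems of meridians towards a fixed cut
system. The construction takes place entirely on $\partial V$.

\medskip
We fix a hyperbolic metric on $\partial V$ and take homology with
coefficients in $\ZZ/2$. A finite set of curves is identified with its union.
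If $\nu$ is a set of simple closed geodesics and $h$ is a mapping class, then
$h\nu$ is the set of geodesic representatives of their images. The geometric
intersection number $i(\cdot,\cdot)$ is extended additively to sets of
curves.

A \emph{meridian} is an essential simple closed curve on $\partial V$ which
is null-homotopic in $V$. A \emph{cut system} consists of $g$ disjoint
meridians with linearly independent homology classes. By Dehn's lemma, a cut
system bounds disjoint disks, and these cut $V$ into a ball. Hence every
homeomorphism of $\partial V$ which takes some cut system to a cut system
extends over $V$, and $\Map(V)$ is transitive on isotopy classes of cut
systems. Every cut system spans the kernel $L$ of
$H_1(\partial V)\to H_1(V)$, so the intersection form vanishes on $L$. We fix
a cut system $\Delta$ consisting of geodesics.

\begin{defi}
A finite, possibly disconnected, graph $A\subset\partial V$ is
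\emph{admissible} if every loop in $A$ is null-homotopic in $V$ and the
homology classes of these loops span $L$.
\end{defi}

Note that if $A\subset A'\subset A''$ and both $A$ and $A''$ are admissible,
then so is $A'$.

\begin{lemma}\label{lem:nbhd}
The boundary of a regular neighborhood $U$ of an admissible graph contains a
cut system.
\end{lemma}
\begin{proof}
The intersection form vanishes on $H_1(U)$, so all components of $U$ have
genus zero. Thus the boundary curves span $H_1(U)$, and $g$ of them form a
basis of $L$. They are null-homotopic in $V$.
\end{proof}

Let $\G\supset\Delta$ be a finite set of simple closed geodesics, and let
\[
X=\sum_{\{\alpha,\beta\}\subset\G,\ \alpha\neq\beta}|\alpha\cap\beta|
\]
be its number of crossings. We first pair up the points in which a meridian
crosses $\Delta$. This is a form of the usual argument for the existence of
returning arcs (compare \cite{M86}).

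Let $\widetilde V$ be the universal cover of $V$. Its boundary is a tree of
holed spheres, glued along the lifts of $\Delta$, and is therefore planar.
For each $\delta\in\Delta$ choose a point of $\delta$ on no other curve of
$\G$, a lift $\tilde\delta$, and one of the two components of
$\partial\widetilde V\setminus\tilde\delta$. We identify $\tilde\delta$ with
$\delta$. Suppose that a meridian $\alpha\in\G$ crosses $\delta$. The lifts
of $\alpha$ are disjoint circles, and those crossing $\tilde\delta$ meet the
chosen component in arcs. These arcs divide $\alpha\cap\delta$ into pairs.
Each pair bounds a closed interval in $\delta$ which avoids the chosen point,
and we call it an \emph{interval of $\alpha$}. Two properties of these
intervals will be used.
\begin{enumerate}[({I}1)]
\item An interval of $\alpha$ is homotopic in $V$, with fixed endpoints, to a
subarc of $\alpha$.
\item If $\alpha$ and $\beta$ are equal or disjoint, then an interval of
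$\alpha$ and an interval of $\beta$ are nested or disjoint.
\end{enumerate}
The first holds because $\widetilde V$ is simply connected. If the second
failed, we would find two disjoint arcs on one side of $\tilde\delta$ with
linked endpoints. Closing them up on the other side would give two loops
which cross exactly once, contradicting planarity.

List the intervals of all meridians in $\G$ as $I_1,\dots,I_T$, in order of
non-decreasing length, and let $\alpha_k$ be the meridian to which $I_k$
belongs. (An interval belonging to several meridians is listed once for
each.) Then $T\leq X$.

Choose disjoint collars $\delta\times[-\epsilon,\epsilon]$ of the curves
$\delta\in\Delta$. We take them so thin that the other curves of $\G$ meet
them only in \emph{strands}, that is, in arcs which cross each circle
$\delta\times\{y\}$ once. If $I_k\subset\delta$, then the two strands of
$\alpha_k$ through the endpoints of $I_k$ cut
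$\delta\times[-\epsilon/k,\epsilon/k]$ into two rectangles. Let $R_k$ be the
one containing $I_k$. It has two \emph{vertical} sides on $\alpha_k$ and two
\emph{horizontal} sides at heights $\pm\epsilon/k$.

\begin{defi}
Let $\alpha\in\G$ be a meridian and let $0\leq t\leq T$. Consider the
rectangles $R_k$ with $k\leq t$ and $\alpha_k=\alpha$. Remove the interiors
of their vertical sides from $\alpha$, then add their horizontal sides, and
call the result $\alpha(t)$.

A \emph{system} is a set $\Sigma\subset\G$ of pairwise disjoint meridians
which contains a cut system. For a system $\Sigma$ we put
\[
\Sigma(t)=\bigcup_{\alpha\in\Sigma}\alpha(t)\quad(0\leq t\leq T),
\qquad \Sigma(T+1)=\Delta .
\]
\end{defi}

Thus $\Sigma(0)=\Sigma$, and $\Delta(t)=\Delta$ for all $t$.

\begin{lemma}\label{lem:surgery}
Let $\Sigma$ be a system and let $0\leq t\leq T$. Then $\Sigma(t)$ is a
disjoint union of simple closed curves, and both $\Sigma(t)$ and
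$\Sigma(t)\cup\Sigma(t+1)$ are admissible.
\end{lemma}
\begin{proof}
Consider a rectangle $R_k$ with $k\leq t+1$ and $\alpha_k\in\Sigma$. Suppose
that a strand of $\Sigma$ meets the interior of a horizontal side of $R_k$.
Since the strands of $\Sigma$ are disjoint, this strand passes through an
interior point of $I_k$. That point is an endpoint of an interval $I_l$ with
$\alpha_l\in\Sigma$, and (I2) shows that $I_l$ lies in the interior of $I_k$.
Hence $l<k$. So $l\leq t$, the rectangle $R_l$ is taller than $R_k$, and the
point where the strand meets the horizontal side has been removed from
$\Sigma$ by time $t$.

The horizontal sides lie at distinct heights. It follows that those just
considered are attached to the remaining part of $\Sigma$ only at their
endpoints, and do not meet each other. In particular, $\Sigma(t)$ is a
disjoint union of simple closed curves. Moreover, every loop in $\Sigma(t)$,
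or in $\Sigma(t)\cup\Sigma(t+1)$ if $t<T$, is homotopic to a concatenation of
subarcs of $\Sigma$ and entire horizontal sides. By (I1) such a loop is
homotopic in $V$ to a loop in $\Sigma$, and so it is null-homotopic in $V$.
For $t=T$ all crossings with $\Delta$ have been removed. Hence each component
of $\Sigma(T)\cup\Delta$ is a component of $\Sigma(T)$ or of $\Delta$, and is
null-homotopic in $V$ as well.

Finally, $\alpha(t)$ differs from $\alpha$ by boundaries of rectangles, so
the two are homologous. Therefore the loops in $\Sigma(t)$ span $L$.
\end{proof}

As a first application we recover a well known fact.

\begin{cor}\label{cor:gens}
The group $\Map(V)$ has a finite symmetric generating set $\mathcal S$ such
that $i(\Delta,s\Delta)=0$ for all $s\in\mathcal S$.
\end{cor}
\begin{proof}
Given $h\in\Map(V)$, take $\G=\Delta\cup h\Delta$ and $\Sigma=h\Delta$. By
Lemma~\ref{lem:surgery} each $\Sigma(t)$ contains a cut system, and by
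Lemma~\ref{lem:nbhd} there is a cut system disjoint from
$\Sigma(t)\cup\Sigma(t+1)$. So $\Delta$ is joined to $h\Delta$ by a sequence
of cut systems in which consecutive terms are disjoint. Up to isotopy, write
this sequence as $f_0\Delta,\dots,f_m\Delta$ with $f_j\in\Map(V)$, $f_0=1$
and $f_m=h$. Then $h$ is the product of the elements $s=f_{j-1}^{-1}f_j$,
and each of them satisfies $i(\Delta,s\Delta)=0$. Apply this to the members
of any finite generating set, and add inverses.
\end{proof}

\section{Cut graphs}\label{sec:cut}
We now describe how admissible graphs give rise to elements of $\Map(V)$.

\medskip
Fix a finite set $\mu\supset\Delta$ of simple closed geodesics which
\emph{fills} $\partial V$, meaning that all complementary regions are disks.
Then $h\mu$ fills for every mapping class $h$. We need the following standard
fact.
\begin{itemize}
\item[(F)] For each $K$, only finitely many $h\in\Map(\partial V)$ satisfy
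$i(\mu,h\mu)\leq K$.
\end{itemize}
Indeed, only finitely many simple closed geodesics cross $\mu$ at most $K$
times, and the stabilizer of $\mu$ is finite by the Alexander method
\cite[Section~2.3]{FM12}.

\begin{defi}
A \emph{cut graph} is a finite graph $C\subset\partial V$ whose complement is
an open disk. For a closed curve $\gamma$, let $i(\gamma,C)$ be the least
number of times a loop homotopic to $\gamma$ crosses $C$. Here loops are
required to be \emph{transverse} to $C$: they avoid the vertices and cross
the edges transversely. We extend $i(\cdot,C)$ additively to sets of curves.
\end{defi}

\begin{lemma}\label{lem:close}
Let $C,C'$ be cut graphs with $C'\subset C\cup e$, where $e$ is an arc which
meets $C$ exactly in its endpoints. Then for all mapping classes $h,h'$,
\[
i(h\mu,h'\mu)\leq 2\,i(h\mu,C)\,i(h'\mu,C').
\]
\end{lemma}
\begin{proof}
After a homotopy, $C$ cuts $h\mu$ into $i(h\mu,C)$ arcs in a disk. Each of
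them can be homotoped to cross $e$ at most once, so
$i(h\mu,C')\leq 2\,i(h\mu,C)$. Now cut along $C'$ instead. Then $h\mu$ and
$h'\mu$ are represented by $i(h\mu,C')$ and $i(h'\mu,C')$ chords of a disk,
and two chords cross at most once.
\end{proof}

\begin{lemma}\label{lem:label}
There is a number $K_0$ with the following property. If a cut graph $C$
contains an admissible subgraph $A$, then $i(h\mu,C)\leq K_0$ for some
$h\in\Map(V)$.
\end{lemma}
\begin{proof}
Replace $A$ by the union of its circuits. Remove from $C$ all hanging trees,
which does not affect $i(\cdot,C)$, and forget the vertices of valence two.
Since $\chi(C)=1-2g$, at most $6g-3$ edges remain, and $A$ is a union of some
of them. The surface is obtained by gluing the sides of a polygon along these
edges. Hence there are only finitely many such pairs $(C,A)$ up to
orientation preserving homeomorphism of $\partial V$. Choose representatives
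$(C_j,A_j)$ with $A_j$ admissible, and let $K_0=\max_j i(\mu,C_j)$.

If $h$ takes $(C_j,A_j)$ to $(C,A)$, then $i(h\mu,C)\leq K_0$. By
Lemma~\ref{lem:nbhd}, a regular neighborhood of $A_j$ contains a cut system.
Its image under $h$ lies in a regular neighborhood of $A$, so it consists of
meridians and is again a cut system. Thus $h\in\Map(V)$.
\end{proof}

Let $\Gamma\subset\partial V$ be a graph whose faces are open disks, with
edges $e_1,\dots,e_N$. A \emph{weight} is a function
$w:\{e_1,\dots,e_N\}\to\{0,1,2\}$. We write $\{w\geq1\}$ and $\{w=2\}$ for
the corresponding unions of closed edges.

Given $w$, inspect the edges in order of increasing weight, breaking ties by
index. Erase the interior of an edge if, at the moment of inspection, the
faces on its two sides are different. Each erasure merges two disks into one,
and in the end a single face is left. So the remaining graph $C(w)$ is a cut
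graph, and it contains all vertices of $\Gamma$. In the dual graph of
$\Gamma$ this is Kruskal's algorithm: the set $E(w)$ of erased edges is a
spanning tree, and an edge belongs to $E(w)$ exactly if its endpoints in the
dual graph are not joined by a path of earlier edges.

\begin{lemma}\label{lem:greedy}
\begin{enumerate}[i)]
\item If $w$ and $w'$ differ on at most one edge, then at most one edge of
$C(w')$ is not contained in $C(w)$.
\item If $\{w=2\}$ is admissible, then so is $\{w=2\}\cap C(w)$.
\item If $B=\{w\geq1\}$ contains a filling set of curves, then
$i(\gamma,C(w))\leq|\gamma\cap B|$ for every loop $\gamma$ transverse to
$\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) This is the standard exchange property of minimal spanning trees. Suppose
that $w=w'$ away from $e$. Run the algorithm with $e$ skipped. The set $F$ of
erased edges is then the same for $w$ and $w'$. It is a forest in the dual
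graph, so $|F|\leq|E(w')|$. By the criterion above, $E(w)$ and $E(w')$ both
lie in $F\cup\{e\}$. Hence $E(w)\setminus E(w')$ has at most one element.

ii) Suppose that an edge $e$ of weight $2$ is about to be erased, and let $P$
be one of the two current faces adjacent to it. The boundary $\partial P$
modulo $2$ is a null-homologous cycle containing $e$. An edge which has been
inspected and kept has the same face on both sides, so $\partial P$ consists
of $e$ and later edges. All of these have weight $2$. Adding $\partial P$ to
the cycles through $e$, we see that erasing $e$ does not change the span in
$H_1(\partial V)$ of the remaining cycles of weight $2$. So they still span
$L$ at the end.

iii) The edges of weight $0$ are inspected first. Therefore, for each
component $P$ of $\partial V\setminus B$, the set $P\setminus C(w)$ is
connected. So each arc of $\gamma$ in $P$ can be replaced by an arc with the
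same ends which avoids $C(w)$. This does not change the homotopy class of
$\gamma$, because $P$ is contained in an open disk. The new loop crosses
$C(w)$ only in points of $\gamma\cap B$.
\end{proof}

\section{Filling loops in the handlebody group}\label{sec:dehn}
Fix a finite presentation of $\Map(V)$ on the generating set $\mathcal S$ of
Corollary~\ref{cor:gens}. The \emph{area} of a word representing the identity
is the least number of conjugates of relators and their inverses whose
product is freely equal to it. The \emph{Dehn function} assigns to $n$ the
largest area of such a word of length at most $n$; its growth type does not
depend on the presentation. All constants below are independent of the word
to be filled.

\begin{proof}[Proof of Theorem~\ref{dehn}]
Suppose that $s_1\cdots s_n=1$ with $s_j\in\mathcal S$. Put
$h_j=s_1\cdots s_j$, so that $h_0=h_n=1$. We apply
Section~\ref{sec:surgery} to
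\[
\G=h_0\mu\cup\dots\cup h_n\mu .
\]
The generators are represented by $\lambda$-Lipschitz diffeomorphisms for
some $\lambda\geq1$. So $\G$ consists of at most $n|\mu|$ geodesics, each of
length at most a constant times $\lambda^n$. Cut them into segments shorter
than half the injectivity radius. Two such segments cross at most once, and
hence there is a constant $c$ with
\begin{equation}\label{eq:X}
X\leq e^{cn}.
\end{equation}

Let $\Gamma$ be the union of $\G$ and the horizontal sides of
$R_1,\dots,R_T$, with a vertex wherever two of these curves or arcs meet.
This graph is connected and contains $\mu$, so its faces are disks. Each of
the $2T$ horizontal sides meets the curves of $\G$ at most $X$ times in
total. Therefore the number of edges $e_1,\dots,e_N$ of $\Gamma$ satisfies
\begin{equation}\label{eq:N}
N\leq 2(X+2TX)\leq 6X^2 .
\end{equation}

\medskip
\emph{A grid of weights.}
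Put $\Sigma_j=h_j\Delta$ and $Q=[0,n]\times[0,T+1]$. For an integer point
$v=(j,t)$ of $Q$, define subgraphs of $\Gamma$ by
\[
A_v=\Sigma_j(t),\qquad
B_v=\begin{cases}h_j\mu&\text{if }t=0,\\ \mu&\text{if }t>0.\end{cases}
\]
Let $u_v$ be the weight which equals $2$ on $A_v$, equals $1$ on the other
edges of $B_v$, and equals $0$ elsewhere.

Subdivide $Q$ into squares of side length $1/2N$, and call their vertices
\emph{grid points}. Two grid points are \emph{neighbors} if they span a side
of one of these squares. To interpolate between the weights $u_v$, we give
each edge $e_k$ its own radius
\[
r_k=\frac12+\frac{k-1}{2N}\in\Bigl[\frac12,1\Bigr),
\]
and for a grid point $p$ we set
\[
w_p(e_k)=\max\bigl\{u_v(e_k)\ :\ v\in Q\cap\ZZ^2,\
\|v-p\|_\infty\leq r_k\bigr\}.
\]
These weights have two properties.
\begin{enumerate}[(a)]
\item If $p,p'$ are neighbors, then $w_p$ and $w_{p'}$ differ on at most one
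edge.
\item The graph $\{w_p=2\}$ is admissible for every $p$.
\end{enumerate}

For (a), let $x$ and $x'=x+1/2N$ be the coordinates in which $p$ and $p'$
differ, and let $m$ be the integer with $m\leq x<x'\leq m+1$. The numbers
$x,x',r_k$ are multiples of $1/2N$. So the set of points $v$ used for $e_k$
can change only if $r_k=x-m$ or $r_k=m+1-x'$. The two right-hand sides add up
to less than $1$, so at most one of them is at least $1/2$. This leaves at
most one value of $k$.

For (b), let $[j,j+1]\times[t,t+1]\subset Q$ be a unit square containing $p$.
Only corners of this square occur in the definition of $w_p$, and a corner
$v$ nearest to $p$ occurs for every $k$. By the choice of $\mathcal S$, the
union $\Sigma=\Sigma_j\cup\Sigma_{j+1}$ is a system, and we have
\[
A_v\subset\{w_p=2\}\subset\Sigma(t)\cup\Sigma(t+1).
\]
The outer two graphs are admissible by Lemma~\ref{lem:surgery}, which proves
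(b).

\medskip
\emph{A grid of group elements.}
We assign to each grid point $p$ an element $\varphi(p)\in\Map(V)$ such that
\begin{equation}\label{eq:K}
i\bigl(\varphi(p)\mu,\,C(w_p)\bigr)\leq K,
\end{equation}
where $K$ is the larger of $K_0$ and
$i(\mu,\mu)+\max_{s\in\mathcal S}i(\mu,s\mu)$.

If $p$ lies in the interior of $Q$, such an element exists by (b),
Lemma~\ref{lem:greedy}~ii) and Lemma~\ref{lem:label}.

On the bottom side of $Q$ put $\varphi(x,0)=h_j$, where $j$ is an integer
nearest to $x$. On the other three sides put $\varphi(p)=1$; note that
$A_v=\Delta$ and $B_v=\mu$ at all integer points of these sides. For
$p\in\partial Q$, the definition of $w_p$ involves only integer points on the
same side as $p$. Hence in every case
\[
\varphi(p)\mu\ \subset\ \{w_p\geq1\}\ \subset\
\varphi(p)\mu\cup\varphi(p)s\mu
\]
for some $s\in\mathcal S$. Push each curve of $\varphi(p)\mu$ slightly off
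itself. The resulting curves cross $\{w_p\geq1\}$ at most
$i(\mu,\mu)+i(\mu,s\mu)$ times in total, so \eqref{eq:K} follows from
Lemma~\ref{lem:greedy}~iii).

\medskip
\emph{The area.}
Let $p,p'$ be neighbors. By (a) and Lemma~\ref{lem:greedy}~i), we may apply
Lemma~\ref{lem:close} to $C(w_p)$ and $C(w_{p'})$. With \eqref{eq:K} this
gives
\[
i\bigl(\mu,\,\varphi(p)^{-1}\varphi(p')\mu\bigr)\leq 2K^2 .
\]
By (F), the element $\varphi(p)^{-1}\varphi(p')$ lies in a fixed finite
subset of $\Map(V)$. So its word length in $\mathcal S$ is at most a constant
$D\geq1$.

Join the elements assigned to neighbors by paths of length at most $D$ in the
Cayley graph of $\Map(V)$. Along $\partial Q$ use constant paths and the
edges of the given loop, so that $\partial Q$ reads $s_1\cdots s_n$. This
divides the loop into $4N^2n(T+1)$ loops of length at most $4D$, each of
which has area at most a constant $M$. By \eqref{eq:X}, \eqref{eq:N} and
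$T+1\leq2X$,
\[
\mathrm{Area}(s_1\cdots s_n)\leq 4MN^2n(T+1)\leq 288\,M\,n\,X^5
\leq 288\,M\,n\,e^{5cn}.\qedhere
\]
\end{proof}

The area bound is polynomial in the length $n$ of the loop and the number $X$
of crossings of the curves along it. The exponential enters only through
\eqref{eq:X}, and by \cite{HH21} it cannot be avoided when $g\geq3$.

\end{document}
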